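\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\op}[1]{\textsc{#1}}

\title{Tight Bounds for Convex Hulls of Paths under Cuts and Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the convex hulls of a collection of planar paths that change by cutting an edge or by linking two paths end to end. For $x$-monotone paths, this is the problem of splitting and concatenating point sets along vertical lines. The 1981 method of Overmars and van Leeuwen performs these updates in $O(\log^2 n)$ time and reports a hull with $h$ vertices in $O(h)$ time. We prove that this is optimal: on a pointer machine, some operation needs $\Omega(\log^2 n)$ time, even if every reported hull has $O(\log n)$ vertices. On a word RAM with $\Theta(\log n)$-bit words and coordinates, we show that the complexity is $\Theta(\log^2 n/\log\log n)$, by giving a worst-case data structure and a matching cell-probe lower bound. If a query asks only for the area of the hull, or only for its number of vertices, $\Omega((\log n/\log\log n)^2)$ probes per operation are still necessary. The lower bounds are unconditional, allow amortization and Las Vegas randomization, and apply in particular to simple paths. To our knowledge, no superlogarithmic lower bound was known for these problems.
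\end{abstract}

\section{Introduction}

Overmars and van Leeuwen~\cite{OvL} showed in 1981 how to maintain the convex hull of $n$ points in the plane in $O(\log^2 n)$ time per update. They keep the points in a balanced tree ordered by $x$-coordinate, and each node records the common tangents, or \emph{bridges}, between the hulls of its children. An update affects $O(\log n)$ nodes, and a binary search finds each new bridge. The hull is explicit in this structure: its $h$ vertices can be listed in $O(h)$ time, and its area and size are easy to maintain. Since balanced trees can be split and joined, the same method also splits a point set by a vertical line, or concatenates two separated sets, in $O(\log^2 n)$ time.

Much later work asks whether the second logarithmic factor is needed. For insertions and deletions of single points, Chan~\cite{Chan01} obtained $O(\log^{1+\varepsilon}n)$ amortized time, and Brodal and Jacob~\cite{BJ} obtained the optimal $O(\log n)$. Their structures answer queries such as finding an extreme point or a tangent in $O(\log n)$ time. They do not keep the hull explicitly, and they do not support splitting or concatenation. A recent account~\cite{HRR} still lists the 1981 structure as the fastest explicit one.

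Another line of work takes the points to be the vertices of a simple path that grows and shrinks at its ends~\cite{FHS,Wang,BBW}. Brewer, Brodal, and Wang~\cite{BBW} achieved worst-case constant time for these updates, with $O(\log n)$-time queries and $O(h+\log n)$-time reporting, and proved these bounds optimal. Removing an end vertex is a special case of \emph{cutting} a path, and adding one is a special case of \emph{linking} two paths. For $x$-monotone paths, general cuts and links are exactly the splits and concatenations above.

For general cuts and links, the known bounds have been $\Omega(\log n)$ and $O(\log^2 n)$. The lower bounds in~\cite{BJ,BBW} use algebraic decision trees, and counting order types cannot give more, since $n$ points have only $2^{O(n\log n)}$ of them. In this paper we close the gap for monotone paths with hull reporting, by counting memory accesses instead of comparisons.

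\subsection{Our results}

We show that cuts, links, and hull reporting together need $\Omega(\log^2 n)$ amortized time per operation on a pointer machine. Thus the method of Overmars and van Leeuwen is optimal for this set of operations. On the word RAM we improve it by a factor of $\log\log n$, and we prove in the cell-probe model that no further improvement is possible. All hulls reported in our hard sequences have $O(\log n)$ vertices, so a structure with $O(h+\log n)$ reporting time must pay these costs in its updates. We also prove a lower bound of $\Omega((\log n/\log\log n)^2)$ when each query returns a single number, the area or the size of the hull. Table~\ref{tab} lists the bounds.

\begin{table}[t]
\centering\small
\caption{Time per operation. The lower bounds are amortized and concern the slowest supported operation. Reporting takes $O(h+\log n)$ time in the first row and $O(h)$ time in the third and fifth.}
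\label{tab}
\medskip
\begin{tabular}{llll}
Reference & Model & Queries & Time\\\hline
\multicolumn{4}{l}{\textbf{Updates at the ends of a simple path}}\\
Brewer et al.~\cite{BBW} & real RAM & standard, report & $O(1)$ per update\\
\multicolumn{4}{l}{\textbf{Insertions and deletions in a point set}}\\
Brodal and Jacob~\cite{BJ} & pointer machine & extreme point, tangent & $O(\log n)$ amortized\\
\multicolumn{4}{l}{\textbf{Cuts and links of monotone paths}}\\
Method of~\cite{OvL} & pointer machine & all & $O(\log^2 n)$\\
\emph{New (Theorem~\ref{thm:pointer})} & pointer machine & report & $\Omega(\log^2 n)$\\
\emph{New (Theorem~\ref{thm:upper})} & word RAM & all & $O(\log^2 n/\log\log n)$\\
\emph{New (Theorem~\ref{thm:report})} & cell probe & report & $\Omega(\log^2 n/\log\log n)$\\
\emph{New (Theorem~\ref{thm:area})} & cell probe & area or size & $\Omega((\log n/\log\log n)^2)$\\\hline
\end{tabular}
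\end{table}

The three lower bounds come from one geometric construction. Imagine a row of tiny convex arcs whose suffixes are raised one at a time, in bit-reversal order. After every $2^{j+1}$ steps, $2^j$ evenly spaced arcs again share a tangent, of a new slope, and no other arc reaches below it. One hull query can then reveal the tangent vertices of many arcs. Each step contributes to all scales $j$ at once, so every operation forces $\Theta(\log n)$ new searches on average. Points cannot actually be moved, but we get the same effect by passing suffixes between many parallel rows.

We combine this construction with three known techniques. The pointer machine bound follows Chazelle's argument for range reporting~\cite{Chazelle90}. The cell-probe bound for reporting uses the permutation grids and the information transfer method of P\u{a}tra\c{s}cu and Demaine~\cite{PD}. The bound for area and size adds cell sampling~\cite{PTW}, in the manner of Larsen~\cite{Larsen}. For the upper bound, we find a bridge in $O(\log n/\log\log n)$ time. As in the sublogarithmic searches of~\cite{CP,DP}, each step reduces either the number of candidates or the remaining precision.

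\subsection{Other related work}

Guibas, Hershberger, and Snoeyink~\cite{GHS} studied hulls of subpaths of a fixed simple path, and Hershberger and Snoeyink~\cite{HS98} studied paths that are only cut. Demaine and P\u{a}tra\c{s}cu~\cite{DP} showed that on the word RAM the optimal query time for dynamic hulls is $\Theta(\log n/\log\log n)$ when updates take polylogarithmic time. Shen~\cite{Shen} recently considered adding piecewise affine functions to the heights of a monotone path. He obtained $O(\log^2 n)$ time for an update with one breakpoint, and logarithmic cell-probe lower bounds.

For dynamic problems with one-word operations and answers, the highest known cell-probe bounds are of order $(\log n/\log\log n)^2$~\cite{Larsen,WY,Ko}. Theorem~\ref{thm:area} reaches this level. The larger bound of Theorem~\ref{thm:report} relies on answers that have $\Theta(\log n)$ words.

\paragraph{Notation.}
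We write $[m]=\{0,\dots,m-1\}$, and logarithms are binary. A path is \emph{monotone} if the $x$-coordinates of its vertices strictly increase. We maintain a collection of vertex-disjoint monotone paths, which may cross one another. It is initially empty and changes by the following updates.
\begin{itemize}
\item \op{Create} makes a one-vertex path at a given point, and \op{Destroy} discards a one-vertex path.
\item \op{Cut}$(v)$ removes the edge between $v$ and its predecessor.
\item \op{Link}$(u,v)$ joins the last vertex $u$ of one path to the first vertex $v$ of another, where $u$ is to the left of $v$.
\end{itemize}
A query names a path by its first vertex. \op{HullReport} lists the $h$ vertices of its convex hull in order, \op{HullSize} returns $h$, and \op{HullArea} returns the area. As in~\cite{BBW}, \op{StandardQuery} stands for the usual binary searches on the hull, such as extreme point, tangent, and line intersection queries.

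On the word RAM and in the cell-probe model, words have $w=\Theta(\log n)$ bits and coordinates are $O(\log n)$-bit integers. The word RAM has the usual instructions, including multiplication and division.

\paragraph{Outline.}
Section~\ref{sec:upper} gives the data structure. Section~\ref{sec:lower} describes the geometric construction and derives the three lower bounds from it.

\section{Cutting and linking monotone paths}
\label{sec:upper}

In this section we prove the following theorem.

\begin{theorem}\label{thm:upper}
A collection of monotone paths with at most $n$ vertices in total can be maintained deterministically in $O(n)$ space with the following worst-case times:
\begin{enumerate}
\item \op{Create} and \op{Destroy}: $O(1)$.
\item \op{Cut} and \op{Link}: $O(\log^2 n)$ on a pointer machine, and $O(\log^2 n/\log\log n)$ on a word RAM.
\item \op{HullReport}: $O(h)$.
\item \op{HullSize}, \op{HullArea}, and \op{StandardQuery}: $O(\log n)$.
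\end{enumerate}
The word RAM version uses a lookup table that is built once in $o(n)$ time.
\end{theorem}

\paragraph{Remark.}
The pointer machine version is essentially the structure of~\cite{OvL}. We store only bridges, as in~\cite{Gaede}, and keep the hull in a linked list, as in~\cite{HS92,Shen}. The new part is the word RAM bound in Lemma~\ref{lem:bridge}. We describe upper hulls only, since lower hulls are symmetric.

\subsection{Structure of the tree}

Each path is stored in the leaves of an AVL tree. Let $P(u)$ be the set of vertices below a node $u$. An internal node stores the first and last vertices of $P(u)$. It also stores its \emph{bridge}, the upper hull edge of $P(u)$ that has one endpoint in each child. Let $\sigma_u$ be the slope of this edge.

We \emph{route} a slope $\rho$ from $u$ by going left if $\rho>\sigma_u$ and right if $\rho<\sigma_u$, and continuing to a leaf. Write $\rho^+$ and $\rho^-$ for slopes infinitesimally above and below $\rho$. Among the vertices of $P(u)$ on the upper supporting line of slope $\rho$, routing $\rho^+$ finds the leftmost and routing $\rho^-$ finds the rightmost.

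Give each edge a weight: $1$ for \op{HullSize}, and the signed area of the trapezoid below it for \op{HullArea}. Let $A_u(\rho)$ be the total weight of the upper hull edges of $P(u)$ with slope greater than $\rho$. A node $u$ with left child $u'$ and right child $u''$ stores the \emph{offset}
\[
A_{u'}(\sigma_u^+)+(\text{weight of the bridge})-A_{u''}(\sigma_u^-).
\]
By induction, $A_u(\rho)$ is the sum of the offsets at the nodes where the route of $\rho$ turns right.

\paragraph{Skeletons.}
On the word RAM, let $s=\lfloor\frac16\log w\rfloor$ and $B=2^s$. The \emph{skeleton} of an internal node records the result of routing for $s$ levels if the node has height at least $3s$, and for one level otherwise. It divides the slope axis into at most $B$ intervals. With each interval it stores the descendant reached and the offsets collected. With each breakpoint it stores the bridge of that slope, which lies on a supporting line of the node's vertices.

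Distinct slopes spanned by vertices differ by at least some $\delta=n^{-O(1)}$. We store the keys $\lfloor\rho/\delta\rfloor$ of the breakpoints $\rho$ in a fusion node. Such a node is built in $O(B^4)$ time and gives the rank of a query key in constant time~\cite{FW}. One further exact comparison locates any rational slope of $O(\log n)$ bits. Routing therefore takes $O(\log n/s+s)=O(\log n/\log\log n)$ time.

A skeleton also holds $O(1)$ words for each range of consecutive breakpoints, described in the proof of Lemma~\ref{lem:round}. It can be built in $O(B^4)$ time in all. An AVL subtree of height $j$ has at least $1.6^j$ leaves, so only $O(n/B^2)$ nodes have height at least $3s$. The total space is thus $O(n)$.

\subsection{Finding a bridge}

\begin{lemma}\label{lem:bridge}
Given the trees of two paths separated by a vertical line, their bridge can be found in $O(\log n)$ time on a pointer machine and in $O(\log n/\log\log n)$ time on a word RAM.
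\end{lemma}

Let $x=x_0$ be the separating line. For integer coordinates we take $x_0$ to be a half-integer. For a node $u$, define
\[
f_u(\rho)=\max_{p\in P(u)}\bigl(p_y+\rho\,(x_0-p_x)\bigr),
\]
the height at $x_0$ of the upper supporting line of slope $\rho$. Let $f$ and $g$ be these functions for the left and the right root. Then $f$ strictly increases, $g$ strictly decreases, and the slope $\rho^*$ of the bridge is the solution of $f(\rho)=g(\rho)$.

\begin{observation}\label{obs:test}
If $f(\alpha)\le g(\beta)$, then $\rho^*\ge\min(\alpha,\beta)$. Otherwise $\rho^*\le\max(\alpha,\beta)$.
\end{observation}
\begin{proof}
By monotonicity, $f\le g$ at $\min(\alpha,\beta)$ in the first case, and $f>g$ at $\max(\alpha,\beta)$ in the second.
\end{proof}

The search keeps an interval $[a,b]$ containing $\rho^*$, and nodes $u$ and $v$ with $f=f_u$ and $g=f_v$ on $[a,b]$. To \emph{test} a pair $(\alpha,\beta)$ means to narrow $[a,b]$ by Observation~\ref{obs:test}.

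On a pointer machine, if $\sigma_u\notin(a,b)$ we replace $u$ by the appropriate child, and likewise for $v$. Otherwise we test $(\sigma_u,\sigma_v)$, after which one of the nodes can descend. If one node is a leaf, its function is linear on $[a,b]$, and we use the other node's slope for both $\alpha$ and $\beta$. After $O(\log n)$ steps both nodes are leaves, and they span a line of slope $\rho^*$. Two routings then give the endpoints of the bridge.

On a word RAM we start with an interval of length $n^{O(1)}$ and work in rounds. Let
\[
H=f(b)-f(a)+g(a)-g(b).
\]
This quantity is used only in the analysis. Neither $b-a$ nor $H$ ever increases.

\begin{lemma}\label{lem:round}
In constant time we can either replace $u$ or $v$ by a descendant listed in its skeleton, or reduce $b-a$ or $H$ by a factor of at least $B/10$.
\end{lemma}
\begin{proof}
The \emph{candidates} of an internal node are its breakpoints in $(a,b)$ at the start of the round. The candidates of a leaf are the multiples of $\eta$ in $(a,b)$, where $\eta$ is the power of two with $(b-a)/B\le\eta<2(b-a)/B$. Each side has at most $B$ candidates, and its function can be evaluated at any of them in constant time. A candidate is \emph{active} while it lies in the current open interval $(a,b)$. If one side has no active candidate, we are done: an internal node can descend, and for a leaf we have $b-a\le\eta$.

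To \emph{probe} a candidate, we test it against its predecessor and its successor among the candidates of the other side, where these exist. This takes constant time. Afterwards, either the probed candidate is inactive or the other side has no active candidate. We will choose $O(1)$ candidates to probe.

Draw the candidates as points $(\alpha,f(\alpha))$ and $(\beta,g(\beta))$. Their bounding box has width at most $b-a$. Its height is at most $H$, because both graphs pass through the point $z=(\rho^*,f(\rho^*))$. If the box is degenerate, each side has just one candidate, and one test suffices. Otherwise scale the box to the unit square, and let $\varepsilon=1/B$.

\emph{Approximating the candidates.}
Suppose the left candidates are $\alpha_i<\dots<\alpha_j$. Let $x_u$ be the largest $x$-coordinate in $P(u)$. Then $f_u(\alpha)=f^0(\alpha)+\alpha(x_0-x_u)$, where $f^0$ is nondecreasing and does not depend on $x_0$. With the convention $0/0=0$, put
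\[
\xi_l=\frac{\alpha_l-\alpha_i}{\alpha_j-\alpha_i},\qquad
\zeta_l=\frac{f^0(\alpha_l)-f^0(\alpha_i)}{f^0(\alpha_j)-f^0(\alpha_i)}.
\]
The scaled point of $\alpha_l$ is $e_0+\xi_le_1+\zeta_le_2$, for vectors $e_0,e_1,e_2\in[0,1]^2$ that we can compute in constant time. The skeleton stores, for each range $i,\dots,j$, the numbers $\xi_l$ and $\zeta_l$ rounded down to multiples of $\varepsilon/8$. For a leaf they are determined by the number of candidates. Round the three vectors in the same way. We obtain $O(B\log B)$ bits that describe a weakly increasing sequence of points, each within $\varepsilon$ of its exact point in both coordinates. The symmetric construction gives a weakly decreasing sequence for the right side.

\emph{Choosing the probes.}
Join each approximate sequence into a curve, and extend the curves at both ends by rays of slope $1$ and $-1$, respectively. They meet at a point, which we take as the origin. The left sequence then lies in the closed southwest and northeast quadrants, and the right sequence lies in the other two.

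Consider the six lines $x=0$, $x=\pm3\varepsilon$, $y=0$, and $y=\pm3\varepsilon$. Each sequence splits into at most $13$ runs, within which the position relative to each line (before, on, or after) is constant. We probe the first and last candidate of every run. Their indices depend only on the $O(B\log B)$ bits above, so we read them from a table of size $n^{o(1)}$.

\emph{Progress.}
Suppose both sides still have active candidates. Then all probed candidates are inactive, so $[a,b]$ lies within the slope range of one left run and of one right run. Hence $z$ lies in the box spanned by the exact ends of either run, and within $\varepsilon$ of the box spanned by its approximate ends.

The two approximate boxes lie in adjacent closed quadrants, so $z$ is within $\varepsilon$ of the axis between those quadrants. Both boxes therefore come within $2\varepsilon$ of this axis. By the definition of a run, their extent perpendicular to the axis is at most $3\varepsilon$. For the exact boxes it is at most $5\varepsilon$. If the axis is vertical, $b-a$ has shrunk to at most $5\varepsilon$ times its old value. If it is horizontal, $H$ has shrunk to at most $10\varepsilon$ times its old value.
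\end{proof}

We stop when $b-a<\delta$. The slopes of $f$ and $g$ have absolute value at least $1/2$, so $H\ge b-a$. Both quantities start at $n^{O(1)}$, and so there are $O(\log n/\log\log n)$ rounds. At the end, $\rho^*$ is the only slope in $[a,b]$ spanned by two vertices. Routing $b^+$ in the left tree and $a^-$ in the right tree gives the bridge. This proves Lemma~\ref{lem:bridge}.

\subsection{The operations}

\paragraph{\op{Cut} and \op{Link}.}
Splitting or joining AVL trees takes $O(\log n)$ steps of two kinds: removing a root, and placing a new root above two trees. For a new root we compute the bridge by Lemma~\ref{lem:bridge}, the offsets by two routings, and the skeleton in $O(B^4)=O(\log^{2/3}n)$ time. This gives the stated bounds.

\paragraph{\op{HullReport}.}
Every vertex has a pointer \emph{next}, initially null. A new root with bridge $pq$ saves $\mathit{next}(p)$ and sets it to $q$. Removing the root restores the saved value. By induction, following these pointers from the first vertex of a path lists its upper hull.

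\paragraph{Other queries.}
We first walk up to the root. Routing $-\infty$ gives the total weight of the upper hull, and with the lower hull this gives the size and the area. The upper hull edges are exactly the bridges whose slopes lie strictly inside the interval of slopes routed to their nodes. Descending the tree and skipping the other nodes is therefore a binary search on the hull, and takes $O(\log n)$ time. This completes the proof of Theorem~\ref{thm:upper}.

\section{Lower bounds}
\label{sec:lower}

Each lower bound is proved for a random sequence of at most $n$ operations that starts from the empty collection. All coordinates are $O(\log n)$-bit integers, and $n$ is any sufficiently large number. The data structure must always answer correctly. We may assume that it is deterministic, by fixing its random bits.

\subsection{Sweeps}
\label{sec:sweeps}

Let $\ell$ be a large integer, let $k$ be the largest power of two with $k\le\ell/2$, and put
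\[
C=2^\ell,\qquad K=C^{\lambda}\ \text{ with }\lambda=2^{16},\qquad R=16KC^2.
\]
Our sequences have length $2^{\Theta(\ell)}$, and increasing $\ell$ by one changes the length by a bounded factor. So we can choose $\ell$ to make the length $\Theta(n)$ and at most $n$. Then $k$, $\ell$, and $\log K$ are all $\Theta(\log n)$.

\paragraph{Columns.}
There are columns $0,\dots,C$, with a \emph{gap} between each two consecutive columns. The dyadic intervals of $[0,C]$ form a binary tree whose leaves are the gaps. A column has \emph{depth} $j$ if it is the midpoint of a dyadic interval of length $C/2^j$.

At each time $t=1,\dots,2C$, a token travels from the root to a gap. Every node sends its tokens alternately left and right, beginning with left. Let $F_t(c)$ be the number of the first $t$ tokens that end to the left of column $c$. The gaps are visited in bit-reversal order, and the next lemma is the classical fact that this sequence, due to van der Corput, has one-sided discrepancy.

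\begin{lemma}\label{lem:corput}
Let $e_t(c)=F_t(c)-tc/C$. Then $e_t(c)\ge0$. Equality holds if $c$ has depth $j$ and $2^{j+1}$ divides $t$.
\end{lemma}
\begin{proof}
We have $e_t(0)=e_t(C)=0$. If a node $[c_1,c_2]$ with midpoint $c$ has sent $n_1$ tokens left and $n_2$ tokens right, then
\[
e_t(c)=\tfrac12\bigl(e_t(c_1)+e_t(c_2)\bigr)+\tfrac12(n_1-n_2).
\]
We always have $n_1\ge n_2$. If $2^{j+1}$ divides $t$, each node of depth $i\le j$ has received $t/2^i$ tokens. This number is even, so $n_1=n_2$ there. Both claims follow by induction on the depth.
\end{proof}

For $\ell-k\le j<\ell$, call the columns of depth $j$ \emph{due} at the times $t\equiv2^{j+1}\pmod{2^{j+2}}$. At most one depth is due at any time. Each of the $k$ depths accounts for $C/2$ due pairs of a column and a time.

\paragraph{Sites.}
There is a \emph{site} $(c,g)$ for each column $c$ and each $g\in[R]$. Its \emph{directions} are $-1$ and, for every time $t$ at which $c$ is due, the integers $Kt+z$ with $z\in[K]$. We call these $K$ directions the \emph{sector} of the site for time $t$.

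For each direction $\rho$, the site has a \emph{layer} of $K$ vertices with \emph{labels} $i\in[K]$. They share the \emph{ideal position}
\[
(x,Y)=(\Lambda c+2K\rho,\ \Lambda g+K\rho^2),\qquad\text{where }\Lambda=8CK^2.
\]
So the site is a small arc of a parabola, and $\rho$ is the slope of its tangent. A vertex with ideal position $(x,Y)$ and label $i$ is placed at
\[
(x,\ \Gamma Y+Kx^2+i),\qquad\text{where }\Gamma=K\bigl(\Lambda^2(C+1)^2+1\bigr).
\]
All vertices that we use have $|x|\le\Lambda(C+1)$, and hence $0\le Kx^2+i<\Gamma$.

Consecutive layers of a site are joined by a perfect matching, initially the identity. The site therefore consists of $K$ monotone paths, called \emph{strands}. Strand $a$ is the one whose first vertex has label $a$. Different columns have disjoint $x$-ranges. Building all the sites takes $O(kRCK^2)$ operations.

For integers $r$ and $\sigma$, let $L_{r,\sigma}(x)=\sigma x+\Lambda r-K\sigma^2$. The ideal position of direction $\rho$ in site $(c,g)$ satisfies
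\begin{equation}\label{eq:excess}
Y-L_{r,\sigma}(x)=\Lambda(g-r-\sigma c)+K(\rho-\sigma)^2 .
\end{equation}

\paragraph{Rows.}
A \emph{sweep} is specified by one strand in each site and by integers $\theta,\phi\ge0$ with $\theta+2C\phi<K$. Put $b=K+\phi$ and $\sigma_t=\theta+bt$, so that $Kt\le\sigma_t<Kt+K$. The sweep maintains $R$ paths called \emph{rows}. At time $t$, row $r\in[R]$ is the concatenation of the chosen strands of the sites
\begin{equation}\label{eq:row}
\bigl(c,\ (r+\theta c+Cb\,F_t(c))\bmod R\bigr),\qquad c=0,\dots,C.
\end{equation}
We assemble the rows for time $0$ with $RC$ links. To advance to time $t$, we cut every row at the gap of token $t$, and link the prefix of row $r$ to the suffix of row $(r+Cb)\bmod R$. Since $\theta c+CbF_t(c)<5KC^2$, the reduction modulo $R$ has no effect in the rows $r<R/2$.

Suppose depth $j$ is due at time $t$. Divide its $2^j$ columns into consecutive groups of $k$. For each group and each row $r<R/2$, we ask one query, as follows.
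\begin{enumerate}
\item Cut out the part of the row from the first site of the group to the last. Let $c_1$ and $c_2$ be their columns.
\item Attach a \emph{cap} at each end, at $x=\Lambda c_1-3K$ and at $x=\Lambda c_2+5CK^2$, with ideal position on $L_{r,\sigma_t}$.
\item Attach an \emph{anchor} one unit beyond each cap, with ideal position $\Xi$ above $L_{r,\sigma_t}$. Here $\Xi=2^{O(\ell)}$ is a fixed integer larger than every value of~\eqref{eq:excess} that occurs. Caps and anchors are new vertices with label $0$.
\item Query the hull of this path, and undo the first three steps.
\end{enumerate}
After time $2C$ we cut the rows back into strands. In each of the $k$ sites of a queried group, we say that the vertex of direction $\sigma_t$ on the chosen strand is \emph{exposed}.

\begin{lemma}\label{lem:sweep}
A sweep has $\Theta(RC)$ operations and exposes $kRC/4$ distinct vertices. The vertices of each queried hull are its two anchors, its two caps, and its $k$ exposed vertices.
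\end{lemma}
\begin{proof}
There are $C/2$ groups over all times and $R/2$ queried rows, which gives the counts. Consider a query in row $r$ at time $t$. By~\eqref{eq:row}, the value of~\eqref{eq:excess} for a vertex of direction $\rho$ in column $c$ is
\[
\Lambda Cb\,e_t(c)+K(\rho-\sigma_t)^2 .
\]
Only the due columns have the direction $\sigma_t$. By Lemma~\ref{lem:corput}, this integer is $0$ for the exposed vertices and at least $1$ for all other vertices of the strands.

Apply the affine map $(x,y)\mapsto(x,\,y-\Gamma L_{r,\sigma_t}(x))$. The caps and exposed vertices get heights $Kx^2+i\in[0,\Gamma)$. For integers $x_1<x_2<x_3$, the chord of the parabola $Kx^2$ from $x_1$ to $x_3$ passes at least $K$ above the parabola at $x_2$. Since labels are less than $K$, these $k+2$ points form a strictly convex chain. Its slopes have absolute value less than $\Gamma$. The anchors have heights at least $\Gamma\Xi\ge2\Gamma$, so they extend the chain to a strictly convex polygon. Every other vertex lies between the caps at a height in $[\Gamma,\Gamma\Xi)$, and so is inside this polygon.
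\end{proof}

\subsection{Reporting on a pointer machine}

We use the dynamic form of the model in~\cite{Chazelle90}. The memory is a directed graph of out-degree at most a constant $\Delta\ge2$. A node holds at most one vertex, together with arbitrary auxiliary data. An operation starts from $O(1)$ nodes, such as the handles of its arguments, and reaches other nodes by following pointers. It may create nodes, set pointers between visited nodes, and copy vertices between visited nodes. \op{HullReport} must visit a node holding each vertex that it reports. The cost is the number of nodes visited or created.

\begin{theorem}\label{thm:pointer}
There is a distribution on sequences of at most $n$ updates and \op{HullReport} queries, with $h=O(\log n)$ in every query, on which every pointer machine data structure has expected cost $\Omega(n\log^2 n)$.
\end{theorem}
\begin{proof}
Build the sites and run $kK^2$ independent sweeps, so that $n=\Theta(kRCK^2)$. In each sweep, draw $\theta$ and $\phi$ from $[K']$, where $K'=K/(4C)$, and draw one strand in every site. All these choices are uniform and independent.

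A vertex of direction $Kt+z$ is exposed only if its strand is chosen and $\theta+\phi t=z$. It follows that two distinct vertices are both exposed with probability at most $K'^{-3}$. Indeed, if they are in different sites, two strands and one equation are prescribed. If they are in different sectors of one site, one strand is prescribed, and two equations determine $\theta$ and $\phi$. If they are in the same sector, they are never both exposed.

Fix the memory graph at the start of a sweep, and suppose it has at most $k^2n$ nodes. Let $d=\Theta(\ell)$ be the largest integer with $\Delta^{2d}\le C$. Call two vertices \emph{close} if some node reaches a copy of each within $d$ steps. There are $O(k^2nC)$ close pairs. The expected number of close pairs with both vertices exposed is therefore
\[
O(k^2nC/K'^3)=O(kRC\cdot k^2C^4/K)=o(kRC).
\]

Consider the nodes of this graph that the sweep visits. Each is either a starting node of an operation or is first reached by a pointer that existed before the sweep. So they are spanned by a forest in the fixed graph, with $O(RC)$ roots. Each exposed vertex is held, at the start of the sweep, by some node of the forest.

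Discard the exposed vertices that are close to another exposed vertex. For each remaining one, take such a node and follow the forest upward for $d$ steps, or until a root is reached. These paths are pairwise disjoint, and only $O(RC)$ of them contain a root. By Lemma~\ref{lem:sweep}, the expected cost of the sweep is at least
\[
d\,\bigl(kRC/4-o(kRC)-O(RC)\bigr)=\Omega(k^2RC).
\]

If the graph grows beyond $k^2n$ nodes with probability at least $1/2$, the cost of creating them proves the theorem. Otherwise the bound above applies to each sweep with probability at least $1/2$. The expected total cost is then $\Omega(kK^2\cdot k^2RC)=\Omega(n\log^2n)$.
\end{proof}

\subsection{Reporting in the cell-probe model}
\label{sec:report}

In the cell-probe model, the memory consists of $w$-bit cells with $w$-bit addresses. Only reads and writes are charged, and nothing but the memory is retained between operations. A lower bound in this model also holds on the word RAM.

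\begin{theorem}\label{thm:report}
There is a distribution on sequences of at most $n$ updates and \op{HullReport} queries, with $h=O(\log n)$ in every query, on which every data structure makes $\Omega(n\log^2 n/\log\log n)$ cell probes in expectation.
\end{theorem}

\paragraph{The sequence.}
Call a site $(c,g)$ \emph{central} if $5KC^2\le g<8KC^2$. By~\eqref{eq:row}, a central site is always in a row $r<R/2$, so every sweep exposes one vertex in each of its sectors. The central sites have $Z=3kRC/32$ sectors in total.

Let $\mathrm{rev}$ denote bit reversal on $[K]$. After building the sites, we run \emph{stages} $\tau=0,\dots,K-1$. Stage $\tau$ has two parts.
\begin{enumerate}
\item In each sector of each central site, say the sector for time $t$, replace the matching that enters the layer of direction $Kt+\mathrm{rev}(\tau)$. The new matching is uniformly random and independent of all others. This takes $K$ cuts and $K$ links per sector.
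\item For each $i\in[k]$ and $a\in[K]$, run the sweep with $\theta=\mathrm{rev}((k\tau+i)\bmod K)$ and $\phi=0$ that uses strand $a$ in every site.
\end{enumerate}
A stage has $\Theta(kRCK)$ operations, so $n=\Theta(kRCK^2)$.

\paragraph{Windows.}
A \emph{scale} is a power $m$ of $2k$ with $2km\le K$. There are $\Theta(\log n/\log\log n)$ scales. At scale $m$, divide the stages into consecutive \emph{blocks} of $2km$ stages, and divide each block into $2k$ \emph{windows} of $m$ stages. The last $k$ windows of a block are \emph{late}.

For a late window $J$, let $P_J$ be the set of cells whose first access in $J$ is a read and whose last write before $J$ lies in the block of $J$. Put
\[
D=(km-1)ZK=\Theta(k^2mRCK).
\]
This is $\Theta(k)$ times the number of operations in a window.

\begin{lemma}\label{lem:sum}
If at every scale at least half of the late windows have $\mathbb E|P_J|\ge\gamma D$, then the expected number of probes is $\Omega(\gamma\,n\log^2n/\log\log n)$.
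\end{lemma}
\begin{proof}
Charge each cell of $P_J$ to its first read in $J$. That read and the preceding write lie in one block, and therefore in one window at every larger scale. So no read is charged twice. The late windows of a scale cover half of the stages, so each scale contributes $\Omega(\gamma kn)$.
\end{proof}

Fix a late window $J$. Bit reversal maps an aligned interval of $km$ integers to a residue class modulo $K/(km)$. Hence the first $km$ stages of the block replace matchings at positions $z_0<\dots<z_{km-1}$ that form such a class. The $km$ values of $\theta$ used in $J$ form another. For each $s\in[km-1]$, exactly one of these values, $\theta_s$, lies in $[z_s,z_{s+1})$.

Let $U$ consist of the matchings drawn at the positions $z_s$, $s\in[km-1]$, in all central sectors. Let $\omega$ consist of all other random choices. Then $U$ is independent of $\omega$ and uniform on a set of size
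\begin{equation}\label{eq:count}
(K!)^{D/K}\ge(K/4)^D .
\end{equation}
Define an array $V\in[K]^D$, indexed by a central sector, an index $s\in[km-1]$, and a strand $a$. If the sector is for time $t$, the entry is the label of the vertex of direction $Kt+\theta_s$ on strand $a$, in the stage of $J$ that uses $\theta_s$.

Finally, let the \emph{hint} be the list of the last vertices of all strands during the sweeps of each stage of $J$. It takes $m(C+1)RK\log K=o(D\log K)$ bits.

\begin{lemma}\label{lem:decode}
Fix $\omega$.
\begin{enumerate}
\item The array $V$ determines $U$.
\item The answers to the queries in $J$ are determined by the hint together with the addresses and contents, at the start of $J$, of any set of cells $S\supseteq P_J$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first claim, go through the matchings of $U$ in one site from left to right. For a fixed sector and index $s$, the $K$ entries of $V$ give the composition of all matchings up to the layer $Kt+\theta_s$. Every factor except the one at position $z_s$ of this sector is known from $\omega$ or has already been recovered. So that factor is determined as well.

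For the second claim, $\omega$ determines the memory at the start of the block. With the hint, it also determines the arguments of all operations in $J$. We simulate these operations. To read a cell, we use our own value if the simulation has written it, and otherwise the given value if the cell is in $S$. Any other cell that is read is not in $P_J$, so it still has its value from the start of the block.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:report}]
By Lemma~\ref{lem:sweep}, the hulls reported in $J$ reveal every entry of $V$. By Lemma~\ref{lem:decode}, given $\omega$ we can therefore encode $U$ by the hint and the cells of $P_J$. The expected length of a prefix-free encoding is at least the entropy, so~\eqref{eq:count} gives
\[
D(\log K-2)\le o(D\log K)+O(w)\,(\mathbb E|P_J|+1).
\]
Since $w=O(\log K)$, we get $\mathbb E|P_J|=\Omega(D)$. Now apply Lemma~\ref{lem:sum}.
\end{proof}

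\subsection{Area and size}

The last lower bound shows that the problem stays hard when the answers are short.

\begin{theorem}\label{thm:area}
There is a distribution on sequences of at most $n$ updates and \op{HullArea} queries on which every data structure makes $\Omega(n(\log n/\log\log n)^2)$ cell probes in expectation. The same holds for \op{HullSize}.
\end{theorem}

A query now gives only one linear equation in its $k$ exposed labels. We will randomize which labels are exposed, and show that a small set of cells would answer the queries for too many of the random choices.

\paragraph{Answers are affine in the labels.}
By Lemma~\ref{lem:sweep}, the hull vertices in a query have fixed $x$-coordinates, and a label only raises its vertex. The area is thus an affine function of the $k$ exposed labels. The coefficient of a label is minus half the $x$-distance between the two neighbors of its vertex, so it is fixed and nonzero.

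For \op{HullSize}, replace each vertex of a site, with direction $\rho$, label $i$, and ideal position $(x,Y)$, by a chain of $i+1$ vertices. They have label $i$ and ideal positions $(x+d,\,Y+\rho d)$ for $d=0,\dots,i$. This adds $(\rho-\sigma)d$ to~\eqref{eq:excess}. Since $d<K$, the proof of Lemma~\ref{lem:sweep} shows that exactly the exposed chains, the caps, and the anchors appear on the hull. The size is then $k+4$ plus the sum of the exposed labels. Building the sites now takes $O(kRCK^3)$ operations, so in this case we repeat the $K$ stages $K$ times and have $n=\Theta(kRCK^3)$. Each block lies within one repetition, and the rest of the proof is the same for both queries.

\paragraph{Twin sweeps.}
We use the sequence of Section~\ref{sec:report}, but for each $a\in[K/2]$ we run the sweeps for strands $2a$ and $2a+1$ simultaneously. Each row now consists of two \emph{twin} paths through the same sites, and the first twin starts with the strands $2a$. When the rows advance, first twins are linked to first twins and second twins to second twins. After each advance, every row draws a gap uniformly and independently, and its twins exchange their suffixes at that gap. Only first twins are queried. A twin sweep still has $\Theta(RC)$ operations, and Lemma~\ref{lem:sweep} still describes its hulls.

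Fix a late window $J$. Let $X$ be the list of gaps drawn in $J$, and let $\omega$ consist of all random choices other than $U$ and $X$. Lemma~\ref{lem:decode} remains true, provided that $X$ is also given in its second claim. The list $X$ has $mkKRC\le22D/k$ entries of $\ell<4k$ bits each, so it takes at most $88D$ bits. The window has at most $3D/k$ queries.

The entries of $V$ form $D/2$ pairs, each for two twin strands. Each pair belongs to one query, and a query has at most $k$ pairs. For each pair, a \emph{choice bit} tells which of its two labels is exposed. This bit is the parity of the number of gaps drawn so far in the sweep to the left of the site, by the rows that contained the site at those times. Let $\chi(X)\in\{0,1\}^{D/2}$ be the vector of choice bits.

Consider the choice bit of a site of depth $j$ at time $t$. Call it \emph{fresh} if, at one of the times $t-2^{j+1}+1,\dots,t$, the row containing the site drew a gap in the dyadic interval whose midpoint is the site's column. Call $X$ fresh if at least half of the choice bits are fresh.

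\begin{lemma}\label{lem:fresh}
The list $X$ is fresh with probability at least $0.72$. For every vector $\chi_0$, the probability that $X$ is fresh and $\chi(X)=\chi_0$ is at most $2^{-D/4}$.
\end{lemma}
\begin{proof}
A bit fails to be fresh with probability $(1-2^{-j})^{2^{j+1}}\le e^{-2}$. The first claim follows from Markov's inequality, since $2e^{-2}<0.28$.

For the second claim, condition on the $j$ leading binary digits of all gaps in $X$. This fixes all choice bits of depth less than $j$. It also fixes which bits of depth $j$ are fresh; let $\nu_j$ be their number. The next digit of a gap affects only one site of depth $j$, namely the site in the drawing row at the midpoint of the interval that contains the gap. A fresh bit depends on such a digit on which no earlier bit of its site depends. The fresh bits of depth $j$ are therefore independent and uniform. So the bits of depth $j$ agree with $\chi_0$ with conditional probability at most $2^{-\nu_j}$.

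Taking conditional expectations from the largest depth to the smallest gives
\[
\mathbb E\bigl[2^{\sum_j\nu_j}\cdot\mathbf 1[\chi(X)=\chi_0]\bigr]\le1 .
\]
The claim follows, because a fresh $X$ has $\sum_j\nu_j\ge D/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
We may assume that the expected total cost is at most $k^2n$. A block has $\Theta(D)$ operations, so at each scale at least half of the blocks have expected cost $O(k^2D)$. By Lemma~\ref{lem:sum}, it suffices to show that
\[
\mathbb E|P_J|\ge\frac{D}{400\log k}
\]
for every late window $J$ of such a block. Suppose that this fails for $J$.

\emph{Sampling cells.}
Let $W\supseteq P_J$ be the set of cells written in the block before $J$. It does not depend on $X$. By Markov's inequality and Lemma~\ref{lem:fresh}, with probability at least $0.72-0.1-O(1/k)>1/2$ we have
\begin{equation}\label{eq:good}
|W|\le k^3D,\qquad |P_J|\le\frac{D}{40\log k},\qquad X\text{ is fresh}.
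\end{equation}
Fix a value of $\omega$ for which this probability is at least $1/2$. Call $U$ \emph{good} if~\eqref{eq:good} holds for at least a quarter of the lists $X$. At least a quarter of the values of $U$ are good.

For a good $U$, let $S$ be a uniformly random subset of $W$ of size $\min(|W|,\lceil D/\log k\rceil)$. If $X$ satisfies~\eqref{eq:good}, then
\[
\Pr[P_J\subseteq S]\ge(2k^3\log k)^{-|P_J|}\ge k^{-4|P_J|}\ge2^{-D/10}.
\]
So we can fix $S$ such that a fraction at least $2^{-D/10-2}$ of all lists $X$ are fresh and have $P_J\subseteq S$. Call these lists \emph{resolved}. By Lemma~\ref{lem:fresh}, they have at least $2^{D/4-D/10-2}\ge2^{D/8}$ distinct choice vectors.

\emph{Selecting equations.}
We select resolved lists one at a time. For each query we keep a rational vector space, spanned by the restrictions of the selected choice vectors to the pairs of that query. We continue as long as some resolved list enlarges at least $D/(32k)$ of these spaces. The dimensions add up to at most $D/2$, so we select at most $16k$ lists.

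Let $d^*$ be the final sum of the dimensions. The choice vector of any resolved list lies in the spaces of all but at most $D/(32k)$ queries. A space of dimension $d$ contains at most $2^d$ zero-one vectors. We can specify a resolved choice vector by its exceptional queries, its bits in those queries, and its restriction to each other query. Hence
\[
2^{D/8}\le2^{3D/k}\cdot2^{D/32}\cdot2^{d^*},
\]
which gives $d^*\ge D/16$ for large $k$.

\emph{Encoding.}
The message for a good $U$ consists of the hint, the addresses and contents of $S$, and the selected lists. Its length is at most
\[
o(D\log K)+O(wD/\log k)+16k\cdot88D .
\]
The last term is at most $704\,\ell D<(D\log K)/64$, by the choice of $\lambda$. For large $n$ there are therefore at most $K^{D/32}$ messages.

By Lemma~\ref{lem:decode}, the message determines the answers in $J$ for every selected list. The exposed labels of sites that are not central are known from the list, because their matchings never change. So each query that has pairs gives one linear equation in the entries of $V$. In this equation, the coefficient of the second entry of a pair is its choice bit times a fixed nonzero number. Linearly independent restrictions thus give linearly independent equations. Different queries involve disjoint entries, so the whole system has rank at least $d^*\ge D/16$.

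Such a system has at most $K^{15D/16}$ solutions in $[K]^D$, and $V$ determines $U$. Counting the good values of $U$ with~\eqref{eq:count}, we obtain
\[
\tfrac14(K/4)^D\le K^{D/32}\cdot K^{15D/16}=K^{31D/32}.
\]
This is false for large $K$, which completes the proof.
\end{proof}

\paragraph{Remark.}
Monotone paths are simple, so all three lower bounds hold for simple paths under cuts and links. Our matching upper bounds are for monotone paths only. For area and size, a factor of $\log\log n$ remains between Theorems~\ref{thm:upper} and~\ref{thm:area}. The proofs do not cover a structure whose only queries are standard queries, or a single point set that changes only by insertions and deletions.

\end{document}
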